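\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\mathbf e}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\frg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\hqed}{\hfill\qed}
\DeclareMathOperator{\Gal}{Gal}
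\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{On Ray Class Fields and Relative Galois Module Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roots of unity and elliptic functions yield Galois generators for rings
of integers in towers of ray class fields over $\Q$ and over imaginary
quadratic fields. We prove freeness theorems of this kind over an
arbitrary number field, replacing special functions by an analogue of
the principal ideal theorem. The conductor must satisfy an explicit
condition on units, which holds at all high levels exactly when
Leopoldt's conjecture is true. The same method gives a vanishing theorem
for class invariants of torsion points on CM abelian schemes of any
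dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $N/L$ be an abelian extension of number fields with group $A$. The
ring of integers $O_N$ is a module over its associated order
$\{\lambda\in L[A]:\lambda O_N\subseteq O_N\}$. Leopoldt \cite{L} proved
that it is free when $L=\Q$. For other $L$ it is often not free, and the
main positive results concern the case in which $N$ and $L$ are ray class
fields of one field $K$. When $K=\Q$, generators are built from roots of
unity. When $K$ is imaginary quadratic, they were built from elliptic
functions by Taylor, Cassou-Nogu\`es, Schertz and Bley (see \cite{T1},
\cite{CT}, \cite{Sch}, \cite{Bl}). This integral form of Kronecker's
Jugendtraum led Taylor \cite{T2} to study the class invariants of torsors
obtained by dividing points on abelian varieties. For torsion points on
elliptic curves, and division by integers prime to $6$, these invariants
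vanish (see \cite{ST}, \cite{A}, \cite{P}). In higher dimension there are
examples of non-vanishing, due to Pappas \cite{P} over function fields and
to Gillibert \cite{G} for N\'eron models. Agboola and Burns
\cite[\S6]{AB} lift the class invariant to a relative algebraic $K$-group
and describe it by resolvends. In their language, the positive results
just mentioned assert that certain torsors have resolvends which are
global units.

Our aim is to produce such resolvends for every number field $K$. No
explicit class field theory is needed for this. The required units exist
for a group-theoretic reason, much like the one that makes ideals
principal in the Hilbert class field.

The paper is arranged as follows. The group theory is in
\S\ref{S:groups}. In \S\ref{S:towers} we apply it to the ray class fields
$K(\ff)$ of a number field $K$ with $r_2$ complex places. Let $p$ be a
prime dividing $\ff$ (with $4\mid\ff$ if $p=2$). We call $\ff$
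\emph{admissible} if $[K(\ff p):K(\ff)]$ takes its least possible value
$p^{r_2+1}$. This can be decided from the units of $K$, and $\ff p^n$ is
admissible for large $n$ if and only if Leopoldt's conjecture holds for
$K$ and $p$. Thus the condition is automatic at high levels if $K$ is
abelian, complex cubic or totally complex quartic. We prove:

\begin{itemize}
\item[(A)] If $\ff$ is admissible, then $K(\ff p^m)/K(\ff)$ has a normal
basis over the $p$-integers for every $m$ (Theorem \ref{T:pnib}).
\end{itemize}

\noindent For totally real $K$, odd unramified $p$ and $\ff=(p^n)$, the
converse holds as well (Proposition \ref{P:converse}). Normal bases over
the $p$-integers in $\Z_p$-extensions were related to Leopoldt's
conjecture in \cite{KM}, \cite{FN} and \cite{Gr}. They have been
constructed in particular class fields from modular functions, for
imaginary quadratic $K$ in \cite{I} and for $K=\Q(\mu_5)$ in \cite{Ko}.

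The rest of the paper deals with the full rings of integers. Here $p$ is
odd and splits completely in $K$. Write $K_k=K(\frg p^k)$ with $\frg$
prime to $p$, and suppose that $\frg p^{k_0}$ is admissible and
$k\ge k_0$. After giving a criterion for freeness in
\S\ref{S:resolvends}, we show the following in \S\ref{S:classical}.

\begin{itemize}
\item[(B)] If $p\ge5$ and $m\le k$, then $K_{k+m}/K_k(\mu_{p^{k+m}})$,
whose Galois group is $(\Z/p^m)^{r_2}$, has a normal integral basis
(Theorem \ref{T:nib}).
\item[(C)] If $p\ge5$ and $k\ge\max(2m,m+k_0)$, then the ring of integers
of every cyclic subextension of $K_{k+m}/K_k$ is free over its associated
order. If $K$ has at most one complex place, then the same is true of
$K_{k+m}/K_k$ itself (Theorem \ref{T:free}).
\item[(D)] For every $K$, the ring of integers of $K_{k+1}$ is isomorphic,
as a Galois module over $K_k$, to an explicit lattice defined by the
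$p$-adic logarithms of the units of $K$ (Theorem \ref{T:explicit}).
\end{itemize}

\noindent The lattice in (D) can fail to be free. For $K=\Q(\sqrt[3]2)$,
$p=31$ and $\frg=(1)$, it is free if and only if $k\ge2$. Finally, in
\S\ref{S:torsors} we return to class invariants.

\begin{itemize}
\item[(E)] Let $\cA/O_F$ be an abelian scheme with complex multiplication
by the integers of a CM field in which $p$ splits completely, and let $K$
be the reflex field. If $K_{k_0}\subseteq F$ and $\cA[p^k]$ is rational
over $F$, then the class invariant for division by $p^m$ vanishes on
$\cA[p^k]$ whenever $m\le k-k_0$ (Theorem \ref{T:cm}).
\end{itemize}

For imaginary quadratic $K$, the classical theorems say more than (C),
and their generators are explicit. For general $K$ we leave two questions
open: the structure above $p$ when $p$ is not split, and whether the
lattice in (D) is free for large $k$ when $r_2\ge2$.
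\medskip

\noindent{\bf Notation.} For a number field $L$, we write $L^c$ for an
algebraic closure and $\Omega_L$ for $\Gal(L^c/L)$. A $p$-unit is a unit
of $O_{L^c}[1/p]$. Ray class fields are taken in the narrow sense. The
field $K$ has $r_1$ real and $r_2$ complex places, and $d:=r_2+1$.

We fix an isomorphism $\e:\Q_p/\Z_p\to\mu_{p^\infty}$. The cyclotomic
character is $\kappa$, so that $\sigma\e(t)=\e(\kappa(\sigma)t)$, and
$\ell:=\log\kappa$. The character group of a finite abelian group $A$ is
$\hat A$, and $e_\chi$ is the idempotent attached to $\chi\in\hat A$. If
$J\subseteq A$, then $J^\perp\subseteq\hat A$ is its annihilator.
Homomorphisms and cocycles of profinite groups are continuous. \hqed

\section{Pro-$p$ groups and the principal ideal theorem}\label{S:groups}

\subsection{Cocycles}
Let $\cG$ be a pro-$p$ group with finitely many generators $g_i$ and
relations $R_j$. Put $\Lambda=\Z_p[[\cG^{\ab}]]$, write $\bar g$ for the
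image of $g\in\cG$ in $\cG^{\ab}$, and let $\aug$ be the augmentation. A
cocycle is a map $C:\cG\to\Lambda$ with $C(gg')=C(g)+\bar gC(g')$. An
example is $g\mapsto\bar g-1$. A cocycle is determined by the values
$C(g_i)$, and these may be prescribed subject only to
\[
\sum_i\frac{\partial R_j}{\partial g_i}\,C(g_i)=0\qquad\text{for all }j.
\]
Here $\partial R_j/\partial g_i\in\Lambda$ is the image of the Fox
derivative. Its augmentation is the exponent sum of $g_i$ in $R_j$.

\subsection{A determinant argument}

\begin{theorem}\label{T:group}
Let $\cG$ be a pro-$p$ group having a presentation with $n$ generators and
$n-d$ relations. Let $B$ be an open subgroup of $\cG^{\ab}$ which is free
over $\Z_p$ with basis $b_1,\dots,b_d$, and let $\cH$ be its inverse image
in $\cG$. Then there are cocycles $c_1,\dots,c_d:\cH\to\Z_p[[B]]$ such
that
\begin{equation}\label{E:magnus}
\bar g-1=\sum_{i=1}^d c_i(g)(b_i-1)\qquad(g\in\cH).
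\end{equation}
\end{theorem}

\begin{proof}
Let $t_1,\dots,t_n$ be the given generators. Adjoin generators
$y_1,\dots,y_d$ with $\bar y_i=b_i$, together with $d$ relations
expressing them in terms of the $t_j$. There are now $n$ relations. Write
their matrix of Fox derivatives as $(M\mid M')$, where the $n\times n$
matrix $M$ contains the derivatives with respect to the $t_j$. Put
$D=\det M\in\Lambda$. Let $\mathbf t$ and $\mathbf b$ be the columns
$(\bar t_j-1)_j$ and $(b_i-1)_i$. Then $M\mathbf t+M'\mathbf b=0$, and so
\begin{equation}\label{E:cramer}
D\,\mathbf t=-\adj(M)M'\,\mathbf b.
\end{equation}

For each $i$ there is a cocycle $C_i:\cG\to\Lambda$ such that
$C_i(y_j)=D\delta_{ij}$ and $(C_i(t_j))_j$ is the $i$-th column of
$-\adj(M)M'$, because these values satisfy the required linear equations.
We have
\begin{equation}\label{E:D}
D(\bar g-1)=\sum_iC_i(g)(b_i-1)\qquad(g\in\cG).
\end{equation}
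Indeed, both sides are cocycles. They agree on the $y_j$ by definition,
and on the $t_j$ by \eqref{E:cramer}.

Put $\Gamma=\cG^{\ab}/B$. By \eqref{E:cramer}, the image of $D$ in
$\Z_p[\Gamma]$ is killed by every $\bar t_j-1$. It is therefore equal to
$\lambda\sum_{\gamma\in\Gamma}\gamma$ for some $\lambda\in\Z_p$. The
matrix $\aug(M)$ presents $\Gamma$ over $\Z_p$, so
$\aug(D)\in|\Gamma|\Z_p^\times$. Hence $\lambda$ is a unit.

Now $\Lambda$ is free over $\Z_p[[B]]$ on a set of representatives of
$\Gamma$ containing $1$. Let $\pi:\Lambda\to\Z_p[[B]]$ take the
coefficient of $1$. Then $\pi(D)$ has augmentation $\lambda$, and so is a
unit of the local ring $\Z_p[[B]]$. Since $\pi$ is $\Z_p[[B]]$-linear, the
maps $c_i=\pi(D)^{-1}\pi\circ C_i|_{\cH}$ are cocycles. Applying $\pi$ to
\eqref{E:D} gives \eqref{E:magnus}.
\end{proof}

\begin{remark}
The identification of $D$ with a norm element is the central step in the
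classical proofs of Furtw\"angler's principal ideal theorem (see
\cite{Ma} and \cite[Chapter VI, \S7]{N}). Minors of a presentation matrix
are used in a related way by Burns and Sano \cite{BS} to construct Euler
systems algebraically. \hqed
\end{remark}

\section{Ray class towers}\label{S:towers}

In this section $p$ is any prime, and $\ff$ is an ideal of $O_K$ divisible
by $p$, and by $4$ if $p=2$. We put $K_\infty=\bigcup_nK(\ff p^n)$ and
$B=\Gal(K_\infty/K(\ff))$. Note that $K_\infty$ contains
$\mu_{p^\infty}$.

\subsection{Admissible conductors}
Let $U_\ff$ be the group of totally positive units of $K$ that are
congruent to $1$ modulo $\ff$.

\begin{definition}
The ideal $\ff$ is \emph{admissible} if $U_{\ff p}=(U_\ff)^p$. \hqed
\end{definition}

\begin{lemma}\label{L:adm}
We have $\Gal(K_\infty/K(\ff p^n))=B^{p^n}$, and
\[
\ff\text{ is admissible}\iff[K(\ff p):K(\ff)]=p^d\iff B\simeq\Z_p^d.
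\]
If $\ff$ is admissible, then so is $\ff p$, and $K_\infty/K(\ff)$ is
unramified outside $p$. The ideal $\ff p^n$ is admissible for large $n$ if
and only if Leopoldt's conjecture holds for $K$ and $p$.
\end{lemma}

\begin{proof}
Put $O_p=O_K\otimes\Z_p$. Class field theory identifies $B$ with the
quotient of $1+\ff O_p\simeq\Z_p^{[K:\Q]}$ by the closure of $U_\ff$. The
first assertion follows from $(1+\ff O_p)^{p^n}=1+\ff p^nO_p$. The group
$U_\ff$ is free of rank $r_1+r_2-1=[K:\Q]-d$, and
$(U_\ff)^p\subseteq U_{\ff p}$. Hence
$|B/B^p|=p^{[K:\Q]}/[U_\ff:U_{\ff p}]$ equals $p^d$ exactly when $\ff$ is
admissible. The $\Z_p$-rank of $B$ is at least $d$, with equality if and
only if Leopoldt's conjecture holds. Finally, inertia groups away from $p$
are finite, and so are trivial in $B$ when $B$ is torsion-free. All of the
assertions follow.
\end{proof}

\begin{example}\label{X:leopoldt}
Leopoldt's conjecture holds if $K$ is abelian over $\Q$ or over an
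imaginary quadratic field \cite{Bru}. It holds trivially if $K$ has unit
rank at most one. If the unit rank is one and $\varepsilon$ generates
$U_\ff$, then $\ff$ is admissible if and only if
$\varepsilon\not\equiv1\pmod{\ff p}$. \hqed
\end{example}

\subsection{Kummer generators}
Let $L$ be a finite extension of $K(\ff)$ in $K_\infty$. We write $\Delta$
for the prime-to-$p$ part of $\Gal(L/K)$, and
$\omega:\Delta\to\Z_p^\times$ for the Teichm\"uller character.

\begin{theorem}\label{T:kummer}
Suppose that $\ff$ is admissible. Let $w$ be a power of $p$ with
$\mu_w\subset L$, and let $\chi:\Gal(K_\infty/L)\to\mu_w$ be a
homomorphism. Then there is a $p$-unit $\eta\in K_\infty$ such that
\[
b\eta=\chi(b)\eta\qquad\text{for all }b\in\Gal(K_\infty/L).
\]
If no completion of $K$ above $p$ contains $\mu_p$, then $\eta$ may be
chosen to be a unit.
\end{theorem}

\begin{proof}
Let $G_S$ be the Galois group of the maximal extension of $K$ unramified
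outside $\ff\infty$, and let $\cG$ be its maximal pro-$p$ quotient. Then
$\cG^{\ab}$ is the pro-$p$ part of $\Gal(K_\infty/K)$. Tate's Euler
characteristic formula \cite[(8.7.4)]{NSW} gives
\[
\dim H^1(G_S,\Z/p)-\dim H^2(G_S,\Z/p)=d.
\]
Inflation from $\cG$ to $G_S$ is bijective on $H^1$ and injective on
$H^2$. Hence $\cG$ has a finite presentation with $d$ more generators than
relations, if we allow trivial relations. By Lemma \ref{L:adm}, Theorem
\ref{T:group} applies to the open subgroup $B_L=\Gal(K_\infty/L)$ of
$\cG^{\ab}$. We view the resulting $c_i$ as cocycles on $\Omega_L$.

These cocycles vanish on the inertia group at each prime $\fq\nmid p$ of
$L$. Indeed, the image of this group in $\cG$ is generated by an element
$\tau$ with $\bar\tau=1$ and
$\varphi\tau\varphi^{-1}=\tau^{\mathrm N\fq}$, where $\varphi$ is a
Frobenius element. Thus $(\bar\varphi-\mathrm N\fq)c_i(\tau)=0$ in the
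domain $\Z_p[[B_L]]$, and so $c_i(\tau)=0$.

Choose $m_i\in\Z_p(1)$ lifting $\chi(b_i)$, and define a cocycle
$z:\Omega_L\to\Z_p(1)$ by $z(\sigma)=\sum_ic_i(\sigma)m_i$. Reducing
\eqref{E:magnus} modulo the square of the augmentation ideal gives
$\bar\sigma=\prod_ib_i^{\aug c_i(\sigma)}$. As $B_L$ acts trivially on
$\mu_w$, it follows that $z$ reduces to $\chi$ modulo $w$.

Choose $n$ such that $p^n/w$ is an integer which kills the $p$-part of the
class group of $O_L[1/p]$. Let $u\in L^\times$ represent the Kummer class
of $z$ modulo $p^n$. Since $z$ vanishes on inertia away from $p$, we have
$uO_L[1/p]=\mathfrak a^{p^n}$ for some fractional ideal $\mathfrak a$. The
ideal $\mathfrak a^{p^n/w}$ is principal. After dividing by a $w$-th power,
we may therefore suppose that $u$ is a $p$-unit. Then $\eta=u^{1/w}$ has
the required property.

Since $K_\infty/K$ is abelian, $\delta u\equiv u^{\omega(\delta)}$ modulo
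$w$-th powers for all $\delta\in\Delta$. So $u$ has the same Kummer class
as $e_\omega u\in O_L[1/p]^\times\otimes\Z_p$. Under the final hypothesis,
$\omega$ is non-trivial on the decomposition group in $\Delta$ of every
prime above $p$. Hence $e_\omega u$ has valuation zero at these primes,
and lies in $O_L^\times\otimes\Z_p$.
\end{proof}

When $K$ is imaginary quadratic, roots of elliptic units provide elements
like $\eta$. Theorem \ref{T:kummer} is our substitute for them.

\subsection{Normal bases over the $p$-integers}

\begin{theorem}\label{T:pnib}
Suppose that $\ff$ is admissible, and let
$K(\ff)\subseteq L\subseteq N\subset K_\infty$ be finite extensions. Then
$O_N[1/p]$ is free over $O_L[1/p][\Gal(N/L)]$.
\end{theorem}

\begin{proof}
Put $A=\Gal(N/L)$, $R=O_L[1/p]$ and $R_\chi=O_{L(\chi)}[1/p]$. As $A$ is a
$p$-group, $R[A]$ is the product of the rings $R_\chi$, where $\chi$ runs
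over $\hat A$ modulo $\Omega_L$. The corresponding component of $O_N[1/p]$
is isomorphic to the $\chi$-eigenspace of $O_N[1/p]\otimes_RR_\chi$. Since
$R_\chi$ is \'etale over $R$, this tensor product is the $A$-module induced
from the module $O_{N(\chi)}[1/p]$ for $A'=\Gal(N(\chi)/L(\chi))$. The
component is therefore isomorphic to the $\chi|_{A'}$-eigenspace of
$O_{N(\chi)}[1/p]$. By Theorem \ref{T:kummer} for $L(\chi)$, this
eigenspace contains a $p$-unit, and so it is free.
\end{proof}

Suppose that $\omega\ne1$. Herbrand's theorem identifies
$(O_L^\times\otimes\Q)\oplus\Q$ with the permutation representation on the
infinite places of $L$. Since $\omega$ is odd at each real place of $K$,
this gives
\begin{equation}\label{E:herbrand}
\rank e_\omega(O_L^\times\otimes\Z_p)=r_2\,[L:K]/|\Delta|.
\end{equation}
The next result uses complex conjugation in the manner of Brinkhuis
\cite{Bri}. It shows that admissibility cannot be omitted.

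\begin{proposition}\label{P:converse}
Let $K$ be totally real, let $p$ be odd and unramified in $K$, and let
$n\ge1$. Then $K(p^{n+1})/K(p^n)$ has a normal basis over the $p$-integers
if and only if $(p^n)$ is admissible. In particular, it has one for all
large $n$ if and only if Leopoldt's conjecture holds for $K$ and $p$.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{T:pnib}. For the other, put $L=K(p^n)$. The
extension has exponent $p$ and is unramified outside $p$, so the Lagrange
resolvents of a normal basis generator are $p$-units. As at the end of the
proof of Theorem \ref{T:kummer}, its Kummer group then lies in the image of
$e_\omega(O_L^\times\otimes\Z_p)$. This group is cyclic by
\eqref{E:herbrand}. Hence the extension has degree $p=p^d$.
\end{proof}

\section{Resolvends}\label{S:resolvends}

For the rest of the paper, \emph{$p$ is odd and splits completely in $K$}.
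We fix an ideal $\frg$ prime to $p$ and an integer $k_0\ge1$ such that
$\frg p^{k_0}$ is admissible. Put $K_k=K(\frg p^k)$ and
$B_k=\Gal(K_\infty/K_k)$. Thus $B_k\simeq\Z_p^d$ and $B_{k+m}=B_k^{p^m}$
for $k\ge k_0$, and Theorem \ref{T:kummer} supplies units.

\subsection{Inertia groups}
For a prime $v\mid p$ of $K$, let $I_v$ be its inertia group in
$\Gal(K_\infty/K)$, and put $I_{v,n}=I_v\cap B_n$ for $n\ge1$. Since
$K_v=\Q_p$, local class field theory gives isomorphisms
\[
\kappa:I_v\xrightarrow{\sim}\Z_p^\times,\qquad
\ell:I_{v,n}\xrightarrow{\sim}p^n\Z_p.
\]
For a prime $\fP$ of $K_\infty$, let $\cO_\fP\subset K_\infty$ be its
valuation ring.

\begin{lemma}\label{L:local}
Suppose that $\fP\mid v$ and that $y\in\cO_\fP$ is fixed by $I_{v,n}$. Then
$y=f(\e(1/p^n))$ for a polynomial $f$ whose coefficients lie in $\cO_\fP$
and are fixed by $I_v$.
\end{lemma}

\begin{proof}
The fixed field $T$ of $I_v$ is unramified over $\Q$ at $\fP$. The fixed
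field of $I_{v,n}$ is $T(\mu_{p^n})$, and $\e(1/p^n)-1$ is a root of an
Eisenstein polynomial over $\cO_\fP\cap T$.
\end{proof}

\subsection{A criterion for freeness}

\begin{definition}
Let $Y$ be a finite abelian $p$-group. A function $Y\to K_\infty$ is
\emph{regular at $\fP$} if it is an $\cO_\fP$-linear combination of
characters of $Y$. Regularity of a function on a coset of $Y$ in a larger
group is defined by translation. \hqed
\end{definition}

Regular functions form an $\cO_\fP$-algebra, and remain regular on
restriction to a coset of a subgroup. If a regular function $\phi$ takes
values in $\cO_\fP^\times$, then $1/\phi$ is regular, because
$\prod_{y\in Y}(\phi-\phi(y))=0$. If $\fP\nmid p$, then every function with
values in $\cO_\fP$ is regular.

Consider finite extensions
$K_{k_0}\subseteq L\subseteq N\subset K_\infty$ such that the characters
of $A=\Gal(N/L)$ take values in $L$. We assume either that $N/L$ is
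unramified, or that $L=K_k$ and $N\subseteq K_{2k}$. For a prime $\fp$ of
$L$, let $J_\fp\subseteq A$ be the inertia group. It depends only on the
prime $v$ of $K$ below $\fp$, and we also denote it by $J_v$. Let $\fA$ be
the $O_L$-order in $L[A]$ whose localisations are
\[
\fA_\fp=\bigoplus_{\theta\in\hat J_\fp}e_\theta\,O_{L,\fp}[A].
\]

\begin{definition}
A \emph{unit resolvend} for $N/L$ is a function $r:\hat A\to O_N^\times$
such that $a\,r(\chi)=\chi(a)r(\chi)$ for all $a\in A$. It is
\emph{integral at $\fp$} if its restriction to each coset of $J_\fp^\perp$
is regular at every $\fP\mid\fp$. It is \emph{integral} if it is integral
at every $\fp$. \hqed
\end{definition}

Up to Fourier transform, these are resolvends in the sense of
\cite[\S6.1]{AB}. The following criterion is a version of the usual one
(compare \cite{BT}).

\begin{lemma}\label{L:crit}
Let $r$ be a unit resolvend which is integral at $\fp$, and put
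$\alpha=\sum_\chi r(\chi)$. Then
$O_{N,\fp}=\fA_\fp\cdot\alpha/[A:J_\fp]$.
\end{lemma}

\begin{proof}
Write $J=J_\fp$ and $n=[A:J]$, and fix $\fP\mid\fp$. We first check that
each $e_\theta$ preserves $O_{N,\fp}$. This is clear if $J=1$. Otherwise
$L=K_k$, $N\subseteq K_{2k}$ and $\fp\mid v\mid p$. Write
$\beta\in O_{N,\fp}$ as $f(\zeta)$, with $\zeta=\e(1/p^{2k})$, as in Lemma
\ref{L:local}. The group $I_{v,k}$ maps onto $J$, and acts on each term of
$f(\zeta)$ through a character. So $e_\theta\beta$ is a sum of some of
these terms, and lies in $\cO_\fP$. The same applies to the conjugates of
$\beta$, whence $e_\theta\beta\in O_{N,\fp}$.

Let $\cR$ be the ring of functions on $\hat A$ that are regular at $\fP$ on
every coset of $J^\perp$. By Fourier inversion, $\phi\in\cR$ if and only
if
\[
\frac1n\sum_{\chi|_J=\theta}\chi(a)\phi(\chi)\in\cO_\fP
\qquad\text{for all }a\in A,\ \theta\in\hat J.
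\]
It follows that $\lambda\in L[A]$ lies in $\fA_\fp$ if and only if
$\chi\mapsto\chi(\lambda)$ lies in $\cR$. If $\beta\in N$ and
$\phi(\chi)=ne_\chi\beta$, then the displayed expression is
$a(e_\theta\beta)$. Hence $\beta\in O_{N,\fp}$ if and only if
$\chi\mapsto ne_\chi\beta$ lies in $\cR$. Now every $\beta\in N$ can be
written as $\lambda\alpha/n$, and then
$ne_\chi\beta=\chi(\lambda)r(\chi)$. Since $r\in\cR^\times$, the lemma
follows.
\end{proof}

\begin{corollary}\label{C:crit}
If $N/L$ has an integral unit resolvend, then $O_N$ is free over $\fA$,
which is therefore its associated order. Every subextension $M/L$ also has
an integral unit resolvend.
\end{corollary}

\begin{proof}
By Lemma \ref{L:crit}, $O_N=\mathfrak a^{-1}\fA\alpha$, where
$\mathfrak a=\prod_{v\mid p}v^{\ord_p[A:J_v]}$. This ideal of $K$ becomes
principal in $L$, because $L$ contains the Hilbert class field of $K$. For
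the last assertion, restrict $r$ to the characters of $\Gal(M/L)$.
\end{proof}

\section{The classical case}\label{S:classical}

\subsection{Construction of resolvends}
The resolvents of the elliptic theory are quotients of translates of a
theta function. We imitate them using Galois conjugates of a single unit
$\eta$. The exponents below are chosen so as to cancel certain roots of
unity along all of the inertia groups at once.

\begin{proposition}\label{P:construct}
Suppose that $p\ge5$, $h\ge k_0$ and $1\le m\le h$, and put $w=p^{h+m}$.
Let $x:B_h\to p^{-m}\Z_p$ be a homomorphism, and set
\[
B'=\{b\in B_h:\ell(b)\in w\Z_p,\ x(b)\in\Z_p\}.
\]
Then there is a function $s$ from $B_h/B'$ to the units of $K_\infty$ with
the following properties.

(a) For $\sigma\in B_h$ and $b\in B'$,
\[
b\,s(\sigma)=\e\Bigl(\frac{12\,(\ell(\sigma)x(b)-x(\sigma)\ell(b))}{w}
\Bigr)s(\sigma).
\]

(b) For $\sigma\in B_h$ and $\fP\mid v\mid p$, the function
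$i\mapsto s(\sigma i)$ on $I_{v,h}$ is a polynomial in $\e(\ell(i)/w)$ with
coefficients in $\cO_\fP$.
\end{proposition}

\begin{proof}
The fixed field of $B'$ contains $\mu_w$. By Theorem \ref{T:kummer}, there
is a unit $\eta$ with $b\eta=\e(x(b)/w)\eta$ for all $b\in B'$. Put
$n_{\pm1}=\pm8$ and $n_{\pm2}=\mp1$, and define
\[
s(\sigma)=\e\bigl(-12x(\sigma)/w\bigr)
\prod_{j=\pm1,\pm2}(\sigma^j\eta)^{n_j}\qquad(\sigma\in B_h).
\]
Let $\Theta(t)=\sum_jn_j\exp(jt)$. Then
$\Theta(t)=12t+\sum_{n\ge5}a_nt^n/n!$ with $a_n\in\Z$, and
$\Theta'(t)=12-2(\exp t-1)^4\exp(-2t)$. Since $p\ge5$, we have
$\ord_p(n!)\le n-4$ for $n\ge5$. Also $w^2$ divides $p^{4h}$. Hence
\begin{equation}\label{E:theta}
\Theta(t)\equiv12t,\qquad\Theta'(t)\equiv12\pmod{w^2}
\qquad(t\in p^h\Z_p).
\end{equation}

Let $b\in B'$. Then
$(\sigma b)^j\eta=\e(j\kappa(\sigma)^jx(b)/w)\,\sigma^j\eta$, and so
\[
s(\sigma b)/s(\sigma)
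=\e\bigl((\Theta'(\ell(\sigma))-12)x(b)/w\bigr)=1.
\]
Thus $s$ is a function on $B_h/B'$. In the same way,
\[
b\,s(\sigma)/s(\sigma)=\e\Bigl(\frac{\Theta(\ell(\sigma))x(b)
-12(\kappa(b)-1)x(\sigma)}{w}\Bigr).
\]
This proves (a), in view of \eqref{E:theta}, the congruence
$\kappa(b)-1\equiv\ell(b)\pmod{w^2}$, and the fact that
$wx(\sigma)\in\Z_p$.

To prove (b), write $x=\lambda\ell$ on $I_{v,h}$, with
$\lambda\in w^{-1}\Z_p$, and put $y=\e(-\lambda/w)\eta$. If
$i\in I_{v,h+m}$, then $i\in B'$ and
\[
iy/y=\e\bigl(\lambda(\ell(i)-\kappa(i)+1)/w\bigr)=1.
\]
So each unit $\sigma^jy^{n_j}$ is fixed by $I_{v,h+m}$, and may be written
as $f_j(\e(1/w))$ as in Lemma \ref{L:local}. For $i\in I_{v,h}$ we have
$\kappa(i)^j\equiv1+j\ell(i)\pmod w$, because $m\le h$. Therefore
\begin{align*}
s(\sigma i)
&=\e\Bigl(\frac{\lambda\Theta(\ell(\sigma i))-12x(\sigma i)}{w}\Bigr)
\prod_ji^j(\sigma^jy^{n_j})\\
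&=\e\Bigl(\frac{12(\lambda\ell(\sigma)-x(\sigma))}{w}\Bigr)
\prod_jf_j\bigl(\e(1/w)\,\e(\ell(i)/w)^j\bigr),
\end{align*}
where we have used \eqref{E:theta} again. The first factor does not depend
on $i$. Since $\e(\ell(i)/w)^{p^m}=1$, the negative powers may be replaced
by positive ones. This proves (b).
\end{proof}

\subsection{Normal integral bases}

\begin{theorem}\label{T:nib}
Suppose that $p\ge5$, $k\ge k_0$ and $1\le m\le k$. Put
$L=K_k(\mu_{p^{k+m}})$ and $N=K_{k+m}$. Then $N/L$ is unramified, its
Galois group $A$ is isomorphic to $(\Z/p^m)^{r_2}$, and $O_N$ is free over
$O_L[A]$.
\end{theorem}

\begin{proof}
The map $\ell/p^k:B_k\to\Z_p$ is surjective, so it is part of a basis
$\ell/p^k,x_1,\dots,x_{r_2}$ of $\Hom(B_k,\Z_p)$. The group
$B'=\Gal(K_\infty/L)$ is defined in $B_k$ by the condition
$\ell\equiv0\pmod{p^{k+m}}$. Hence the $x_j$ identify $A$ with
$(\Z/p^m)^{r_2}$. Also $I_v\cap B'=I_{v,k+m}$, so $N/L$ is unramified and
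$\fA=O_L[A]$.

Apply Proposition \ref{P:construct} with $h=k$ and $x=x_j/12$, and identify
$B_k/B'$ with $\Z/p^m$ by means of $\ell/p^k$. We obtain units $s_j(a)$,
for $a\in\Z/p^m$, such that
\[
b\,s_j(a)=\e(ax_j(b)/p^m)\,s_j(a)\qquad(b\in B').
\]
In particular $s_j(a)\in N$. Every $I_{v,k}$ maps onto $B_k/B'$, so $s_j$
is regular at every $\fP$ by (b). Now send the character
$\e(\sum_ja_jx_j/p^m)$ of $A$ to $\prod_js_j(a_j)$. This defines an
integral unit resolvend, and Corollary \ref{C:crit} applies.
\end{proof}

\subsection{Associated orders}

\begin{theorem}\label{T:free}
Suppose that $p\ge5$, $m\ge1$ and $k\ge\max(2m,m+k_0)$. Let $M$ be a field
between $K_k$ and $K_{k+m}$ such that $M(\mu_{p^{k+m}})$ is cyclic over
$K_k(\mu_{p^{k+m}})$. Then $O_M$ is free over its associated order in
$K_k[\Gal(M/K_k)]$.

In particular, this holds whenever $M/K_k$ is cyclic. If $K$ has at most
one complex place, then it holds for every $M$, including $M=K_{k+m}$.
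\end{theorem}

\begin{proof}
If $r_2=0$, then $K_{k+m}=K_k(\mu_{p^{k+m}})$ is totally ramified over
$K_k$ above $p$. In this case the numbers $\e(a/p^{k+m})$, for
$0\le a<p^m$, form an integral unit resolvend.

Suppose that $r_2\ge1$, and put $h=k-m$. We identify the character group
of $B_k/B_{k+m}$ with $\Hom(B_h,\Z_p)/p^m$, letting $z$ correspond to
$b\mapsto\e(z(b)/p^{2m})$. Then $z_0=\ell/p^h$ cuts out
$K_k(\mu_{p^{k+m}})$. By the hypothesis on $M$, we can choose $z_1$ such
that $z_0,z_1$ are part of a basis of $\Hom(B_h,\Z_p)$ and the characters
of $M/K_k$ lie in the group $Y\simeq(\Z/p^m)^2$ that they generate. By
Corollary \ref{C:crit}, it suffices to find an integral unit resolvend for
the extension of $K_k$ with character group $Y$.

Apply Proposition \ref{P:construct} with $x=z_1/p^m$. Then
$B_k\subseteq B'$, and $(z_0,z_1)$ identifies $B_h/B'$ with $(\Z/p^m)^2$.
By (a), $B_k$ acts on $s(\sigma)$ through the character
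\[
\chi_\sigma=12\bigl(z_0(\sigma)z_1-z_1(\sigma)z_0\bigr)\in Y.
\]
The map $\sigma\mapsto\chi_\sigma$ is an isomorphism $B_h/B'\to Y$, so
$r(\chi_\sigma)=s(\sigma)$ defines a unit resolvend.

Given $v\mid p$, choose $i\in I_{v,h}$ with $z_0(i)=1$. Then $J_v$ is
generated by the image of $i^{p^m}$. Hence $\chi_\sigma\in J_v^\perp$ if
and only if $z_1(\sigma)\equiv z_0(\sigma)z_1(i)\pmod{p^m}$, that is, if
and only if $\sigma\in I_{v,h}B'$. Property (b) now says that $r$ is
integral.
\end{proof}

\subsection{Consecutive layers}
We now determine the Galois structure of $N=K_{k+1}$ over $L=K_k$ for
arbitrary $K$ and all $k\ge k_0$. The case $p=3$ is allowed.

Put $A=\Gal(N/L)$ and $X=\Hom(B_k,\Z_p)$. For $x\in X$ and $v\mid p$,
define $x_v\in\Z_p$ by requiring that $x=x_v\ell/p^k$ on $I_{v,k}$. By
class field theory, $x\mapsto(x_v)$ is an isomorphism
\[
X\simeq\Bigl\{(x_v)\in\prod_{v\mid p}\Z_p:\
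\sum_vx_v\log_v\varepsilon=0\text{ for all }\varepsilon\in O_K^\times
\Bigr\}.
\]
Fix a basis $x^{(1)},\dots,x^{(d)}$ of $X$. Each $\chi\in\hat A$ is equal
to $\e(\tilde\chi/p)$ for a unique $\tilde\chi=\sum_ja_jx^{(j)}$ with
integers $0\le a_j<p$. Write
\[
\tilde\chi_v=\chi_v+p\,\gamma_v(\chi),\qquad
\chi_v\in\{0,\dots,p-1\},\quad\gamma_v(\chi)\in\Z_p.
\]
The cosets of $J_v^\perp$ are the sets on which $\chi_v$ is constant.

\begin{definition}
Define $t_v\in L[A]^\times$ by $\chi(t_v)=\e(-\gamma_v(\chi)/p^k)$. Let
$\fT\subset L[A]$ be the locally free $\fA$-lattice with
$\fT_\fp=t_v\fA_\fp$ if $\fp\mid v\mid p$, and $\fT_\fp=\fA_\fp$ if
$\fp\nmid p$. \hqed
\end{definition}

\begin{theorem}\label{T:explicit}
The $\fA$-modules $O_{K_{k+1}}$ and $\fT$ are isomorphic.
\end{theorem}

\begin{proof}
By Theorem \ref{T:kummer}, there are units $\eta_j$ with
$b\eta_j=\e(x^{(j)}(b)/p^k)\eta_j$ for $b\in B_k$. After raising $\eta_j$
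to a suitable power congruent to $1$ modulo $p^k$, we may suppose that
$\eta_j\equiv1$ modulo every prime above $p$. Then
$r(\chi)=\prod_j\eta_j^{a_jp^{k-1}}$ is a unit resolvend.

Let $\fP\mid v\mid p$, and put $\zeta=\e(1/p)$. As in the proof of
Proposition \ref{P:construct}, $y_j=\e(-x^{(j)}_v/p^{2k})\eta_j$ is fixed
by $I_{v,k}$. The fixed field of $I_{v,k}$ has uniformiser $\e(1/p^k)-1$
at $\fP$, and $y_j\equiv1\pmod\fP$. Hence $z_j=y_j^{p^{k-1}}$ is congruent
to $1$ modulo $(\zeta-1)\cO_\fP$. We have
\[
\chi(t_v)r(\chi)=\e(\chi_v/p^{k+1})\prod_jz_j^{a_j}.
\]
The first factor is constant on cosets of $J_v^\perp$. The Gaussian
binomial theorem gives
\[
z^a=\sum_{n=0}^{p-1}\ \prod_{i=0}^{n-1}
\frac{(z-\zeta^i)(\zeta^a-\zeta^i)}{\zeta^n-\zeta^i}\qquad(0\le a<p).
\]
Each $(z_j-\zeta^i)/(\zeta^n-\zeta^i)$ lies in $\cO_\fP$, so
$\chi\mapsto z_j^{a_j}$ is regular at $\fP$. (This observation underlies
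Childs's criterion \cite{Ch} for unramified extensions of degree $p$.)

Thus $\chi\mapsto\chi(t_v)r(\chi)$ is a unit resolvend which is integral
above $v$, while $r$ is integral away from $p$. Since $[A:J_v]=p^{r_2}$
for $v\mid p$, Lemma \ref{L:crit} gives
$O_N=\fT\cdot p^{-r_2}\sum_\chi r(\chi)$.
\end{proof}

The next result shows that the lower bound on $k$ in Theorem \ref{T:free}
cannot be improved when $m=k_0=1$.

\begin{corollary}\label{C:cubic}
Let $K$ be a complex cubic field with fundamental unit $\varepsilon$.
Suppose that $p\ge5$ splits completely in $K$ and does not divide its
class number, and that $\varepsilon^{p-1}\not\equiv1\pmod{v^2}$ for each
$v\mid p$. Then, for $k\ge1$, the ring of integers of $K(p^{k+1})$ is free
over its associated order relative to $K(p^k)$ if and only if $k\ge2$.
\end{corollary}

\begin{proof}
We may take $\frg=(1)$ and $k_0=1$, so Theorem \ref{T:free} gives freeness
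for $k\ge2$. Suppose that $k=1$ and that $\fT=\lambda\fA$. Then every
$\chi(\lambda)$ is a unit of $L$, and $\chi\mapsto\chi(\lambda)/\chi(t_v)$
is regular on the cosets of $J_v^\perp$ at all $\fP\mid v$.

The degree $[L:K]$ is prime to $p$, so by \eqref{E:herbrand} the group
$V=e_\omega(O_L^\times\otimes\Z_p)$ is isomorphic to $\mu_p\times\Z_p$. It
is therefore generated by $e_\omega(\eta_1^p)$ and $e_\omega(\eta_2^p)$,
whose Kummer classes are independent. At each prime above $v$ we have
\[
\eta_j^p=\e(x_v^{(j)}/p)z_j^p\equiv\e(x_v^{(j)}/p)\pmod p.
\]
Choose $\delta\in\Z[\Delta]$ acting on $(O_L/p)^\times$ as the projection
onto the $\omega$-eigenspace of the Sylow $p$-subgroup. For each $\chi$
there is then an element $y(\chi)\in X$ such that, for all $v$,
$\chi(\lambda)^\delta\equiv\e(y(\chi)_v/p)\pmod p$ at the primes above
$v$.

Applying $\delta$ to the values of a unit-valued function preserves the
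property of being regular at all $\fP\mid v$. Since $|J_v^\perp|=p$, so
does changing the values modulo $p$. Hence $\e(c_v/p)$ is regular on the
cosets of $J_v^\perp$, where
\[
c_v(\chi)=y(\chi)_v+\gamma_v(\chi)\in\Z/p.
\]
On each coset its Fourier coefficients lie in $\Z[\mu_p]$, and their
squared absolute values sum to $1$ in every complex embedding. So exactly
one of them is non-zero. This means that $c_v$ is an affine function on
each coset of $J_v^\perp$.

Number the primes $v=1,2,3$. The numbers $l_v=p^{-1}\log_v\varepsilon$ are
$p$-adic units, and $\sum_vl_vx_v=0$ on $X$. Put $T_v=l_v\chi_v$. Modulo
$p$, the functions $T_1,T_2$ are linear coordinates on $\hat A$, and
$T_3\equiv-T_1-T_2$. Moreover
\[
\sum_vl_vc_v\equiv-\frac{T_1+T_2+T_3}{p}\pmod p.
\]
Since $(T_v-T_v^p)/p$ depends only on $\chi_v$, we obtain an identity
\begin{multline*}
\frac{T_1^p+T_2^p-(T_1+T_2)^p}{p}
=f_1(T_1)+T_2g_1(T_1)+f_2(T_2)+T_1g_2(T_2)\\
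+f_3(T_1+T_2)+T_1g_3(T_1+T_2)
\end{multline*}
of functions $(\Z/p)^2\to\Z/p$, where the $f_v$ and $g_v$ are polynomials
of degree less than $p$. Write both sides as polynomials of degree less
than $p$ in each variable, and let $c$ be the coefficient of degree $p-1$
in $g_3$. For $2\le j\le p-2$, comparing coefficients of
$T_1^jT_2^{p-j}$ gives $(-1)^j/j=(-1)^{j-1}c$. The cases $j=2$ and $j=3$
contradict each other.
\end{proof}

\begin{example}
Let $K=\Q(\sqrt[3]2)$, which has class number one and fundamental unit
$\varepsilon=\sqrt[3]2-1$. Take $p=31$. The images of $\varepsilon$ in
$\Z/31^2$ are $282$, $409$ and $267$, and their Fermat quotients are $14$,
$26$ and $22$ modulo $31$. Hence Corollary \ref{C:cubic} applies. \hqed
\end{example}

\section{Torsors}\label{S:torsors}

\subsection{Class invariants}
Let $F$ be a number field, and let $G$ be a finite, flat, commutative group
scheme over $O_F$, with Cartier dual $G^*$. The Weil restriction $T$ of
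$\mathbf G_m$ from $G^*$ to $O_F$ is smooth and affine, and Cartier duality
embeds $G$ in $T$. Up to sign, the induced map
\[
\psi:H^1(\Spec(O_F),G)\to H^1(\Spec(O_F),T)=\Pic(G^*)
\]
is the class invariant homomorphism of Waterhouse \cite{W}. We need the
following part of the known description of its kernel (see
\cite[\S6.2]{AB}).

\begin{lemma}\label{L:kernel}
Let $\pi$ be a $G$-torsor whose generic fibre is given by a cocycle
$g:\Omega_F\to G(F^c)$. If there is an element $r\in T(O_{F^c})$ with
$\sigma r=g(\sigma)r$ for all $\sigma\in\Omega_F$, then $\psi(\pi)=0$.
\end{lemma}

\begin{proof}
The image of $r$ in the affine scheme $T/G$ is fixed by $\Omega_F$, and so
is a point over $O_F$. The fibre of $T$ over this point is a $G$-torsor in
the kernel of $\psi$. It has the same generic fibre as $\pi$, and is
therefore isomorphic to $\pi$.
\end{proof}

\subsection{Complex multiplication}
Let $\cA$ be an abelian scheme over $O_F$ with an action of $O_E$, where
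$E$ is a CM field of degree $2\dim\cA$. Let $K\subseteq F$ be the reflex
field. Suppose that the odd prime $p$ splits completely in $E$, and hence
in $K$. We keep the notation of \S\ref{S:resolvends}, so that
$\frg p^{k_0}$ is admissible for $K$. For $P\in\cA(F)=\cA(O_F)$, the fibre
of $[p^m]$ over $P$ is a torsor under $\cA[p^m]$. We write $\psi_m(P)$ for
its class invariant.

\begin{theorem}\label{T:cm}
Suppose that $K_{k_0}\subseteq F$ and that the points of $\cA[p^k]$ are
rational over $F$. Then $\psi_m(P)=0$ for all $P\in\cA[p^k](F)$ and
$1\le m\le k-k_0$.
\end{theorem}

\begin{proof}
The torsor is a product of torsors under the groups $G=\cA[\fq^m]$, where
$\fq$ runs over the primes of $E$ above $p$. By functoriality of $\psi$, we
may treat one $\fq$ at a time, and suppose that $P\in\cA[\fq^k]$.

We first describe the Galois action on $\cA[\fq^\infty]$. Let $\mathrm
N_\Phi$ be the reflex norm from $K$ to $E$. By the main theorem of complex
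multiplication (see \cite[\S7]{SeT}, \cite[\S7.8]{Sh}), an id\`ele $y$ of
$F$ acts on the $p$-adic Tate module as
$\alpha\cdot\mathrm N_\Phi(\mathrm N_{F/K}y)_p^{-1}$. Here
$\alpha\in E^\times$ generates the ideal of
$\mathrm N_\Phi(\mathrm N_{F/K}y)$, and $\alpha\bar\alpha\in\Q$. Since
$K_{k_0}\subseteq F$, we can write $\mathrm N_{F/K}y=\beta u$, where
$\beta\in K^\times$ and $u$ is a unit id\`ele congruent to $1$ modulo
$\frg p^{k_0}$. Then $\alpha/\mathrm N_\Phi(\beta)$ is a root of unity. It
is congruent to $1$ modulo $p$, because $\cA[p]$ is rational, and so it
equals $1$. Thus $y$ acts as $\mathrm N_\Phi(u_p)^{-1}$.

The $\fq$-component of $\mathrm N_\Phi(u_p)^{-1}$ is
$\prod_{v\in\Sigma}u_v^{-1}$, where $\Sigma$ contains one prime from each
conjugate pair of primes of $K$ above $p$. The reflex norm sends global
units to roots of unity, so it kills those congruent to $1$ modulo $p$. It
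follows that $\Omega_F$ acts on $\cA[\fq^\infty]$ through a character
$\rho:B_{k_0}\to1+p^{k_0}\Z_p$ such that
\[
\rho|_{I_{v,k_0}}=\kappa\quad(v\in\Sigma),\qquad
\rho|_{I_{v,k_0}}=1\quad(v\notin\Sigma).
\]
The character attached to $\bar\fq$ is $\kappa/\rho$. Hence $\Omega_F$ maps
into
\[
B'=\{b\in B_{k_0}:\rho(b)\equiv\kappa(b)\equiv1\pmod{p^k}\}.
\]

Put $x=p^{-k}\log\rho$. By Theorem \ref{T:kummer}, there is a unit $\eta$
with $b\eta=\e(x(b)/p^k)\eta$ for $b\in B'$. For $a\in\Z/p^m$, choose
$\sigma_a\in\ker\rho$ with
$\kappa(\sigma_a)\equiv1+ap^{k-m}\pmod{p^k}$, and set
\[
s(a)=\sigma_a\eta/\eta.
\]
Since $k-m\ge k_0$, such a $\sigma_a$ may be found in $I_{v,k_0}$ for any
$v\notin\Sigma$. The unit $s(a)$ does not depend on the choice, because
$\eta$ is fixed by $B'\cap\ker\rho$. We have
\begin{equation}\label{E:cm}
b\,s(a)=\e(ax(b)/p^m)\,s(a)\qquad(b\in B').
\end{equation}
If $\fP\mid v$ with $v\notin\Sigma$, then $\eta$ is fixed by $I_{v,k}$.
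Write $\eta=f(\e(1/p^k))$ as in Lemma \ref{L:local}, and take
$\sigma_a\in I_{v,k_0}$. Then
$s(a)=\eta^{-1}f(\e(1/p^k)\e(a/p^m))$, so $s$ is regular at $\fP$.

Choose $Q\in\cA[\fq^{k+m}]$ with $p^mQ=P$, and put $R=p^kQ\in G(O_F)$. The
generic fibre of our torsor is given by the cocycle
\[
g(\sigma)=\sigma Q-Q=(\rho(\sigma)-1)Q=x(\sigma)R.
\]
Define a function $r$ on $G^*(F^c)=G^*(F)$ by $r(\chi)=s(a)$, where
$\chi(R)=\e(a/p^m)$. By \eqref{E:cm}, $\sigma r=g(\sigma)r$ for
$\sigma\in\Omega_F$.

It remains to check that $r\in T(O_{F^c})$. As its values are units, it is
enough to show that $r$ lies in the coordinate ring of $G^*$ at each prime
of $F^c$. This is automatic where $G^*$ is \'etale, and in particular away
from $p$. Above $v\in\Sigma$, the $p$-divisible group $\cA[\fq^\infty]$ has
height one and ramified Tate module. It is therefore multiplicative, and
$G^*$ is again \'etale. Above $v\notin\Sigma$, we have shown that $r$ is a
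polynomial with integral coefficients in the function
$\chi\mapsto\chi(R)$, which belongs to the coordinate ring of $G^*$. Lemma
\ref{L:kernel} completes the proof.
\end{proof}

\begin{remark}
By Example \ref{X:leopoldt}, an integer $k_0$ exists whenever
$\dim\cA\le2$ or $E$ is abelian over $\Q$. In these cases, after one finite
extension of $F$, Theorem \ref{T:cm} applies unconditionally over all of
the division fields $F(\cA[p^k])$. For $k$ large and $P$ of order $p^k$,
the torsors in question are non-trivial. Their refined classes in the
relative $K$-group of \cite[\S6.2]{AB} are then non-zero, and are
represented by the global units $r$ constructed above. \hqed
\end{remark}

\begin{thebibliography}{NSW}

\bibitem[A]{A} A. Agboola, \emph{Torsion points on elliptic curves and
Galois module structure}, Invent. Math. 123 (1996), 105--122.

\bibitem[AB]{AB} A. Agboola, D. Burns, \emph{On twisted forms and relative
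algebraic $K$-theory}, Proc. London Math. Soc. 92 (2006), 1--28.

\bibitem[Bl]{Bl} W. Bley, \emph{Galois module structure and elliptic
functions}, J. Number Theory 52 (1995), 216--242.

\bibitem[Bri]{Bri} J. Brinkhuis, \emph{Normal integral bases and complex
conjugation}, J. reine angew. Math. 375/376 (1987), 157--166.

\bibitem[Bru]{Bru} A. Brumer, \emph{On the units of algebraic number
fields}, Mathematika 14 (1967), 121--124.

\bibitem[BS]{BS} D. Burns, T. Sano, \emph{On the theory of higher rank
Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021), no.~13.

\bibitem[BT]{BT} N. P. Byott, M. J. Taylor, \emph{Hopf orders and Galois
module structure}, in: Group rings and class groups, DMV Seminar 18,
Birkh\"auser, 1992.

\bibitem[CT]{CT} Ph. Cassou-Nogu\`es, M. J. Taylor, \emph{Elliptic
functions and rings of integers}, Progress in Math. 66, Birkh\"auser, 1987.

\bibitem[Ch]{Ch} L. N. Childs, \emph{The group of unramified Kummer
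extensions of prime degree}, Proc. London Math. Soc. 35 (1977), 407--422.

\bibitem[FN]{FN} V. Fleckinger, T. Nguyen Quang Do, \emph{Bases normales,
unit\'es et conjecture faible de Leopoldt}, Manuscripta Math. 71 (1991),
183--195.

\bibitem[G]{G} J. Gillibert, \emph{Invariants de classes: exemples de
non-annulation en dimension sup\'erieure}, Math. Ann. 338 (2007),
475--495.

\bibitem[Gr]{Gr} C. Greither, \emph{Cyclic Galois extensions of commutative
rings}, Lecture Notes in Math. 1534, Springer, 1992.

\bibitem[I]{I} T. Itoh, \emph{A construction of normal bases over the
Hilbert $p$-class field of imaginary quadratic fields}, Proc. Japan Acad.
Ser. A 74 (1998).

\bibitem[KM]{KM} I. Kersten, J. Michali\v cek, \emph{$\Z_p$-extensions of
complex multiplication fields}, J. Number Theory 32 (1989), 131--150.

\bibitem[Ko]{Ko} K. Komatsu, \emph{Construction of a normal basis by special
values of Siegel modular functions}, Proc. Amer. Math. Soc. 128 (2000),
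315--323.

\bibitem[L]{L} H.-W. Leopoldt, \emph{\"Uber die Hauptordnung der ganzen
Elemente eines abelschen Zahlk\"orpers}, J. reine angew. Math. 201 (1959),
119--149.

\bibitem[Ma]{Ma} W. Magnus, \emph{\"Uber den Beweis des Hauptidealsatzes},
J. reine angew. Math. 170 (1934), 235--240.

\bibitem[N]{N} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem[P]{P} G. Pappas, \emph{On torsion line bundles and torsion points
on abelian varieties}, Duke Math. J. 91 (1998), 215--224.

\bibitem[Sch]{Sch} R. Schertz, \emph{Galoismodulstruktur und elliptische
Funktionen}, J. Number Theory 39 (1991), 285--326.

\bibitem[SeT]{SeT} J.-P. Serre, J. Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of
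automorphic functions}, Princeton University Press, 1971.

\bibitem[ST]{ST} A. Srivastav, M. J. Taylor, \emph{Elliptic curves with
complex multiplication and Galois module structure}, Invent. Math. 99
(1990), 165--184.

\bibitem[T1]{T1} M. J. Taylor, \emph{Relative Galois module structure of
rings of integers and elliptic functions II}, Ann. of Math. 121 (1985),
519--535.

\bibitem[T2]{T2} M. J. Taylor, \emph{Mordell--Weil groups and the Galois
module structure of rings of integers}, Illinois J. Math. 32 (1988),
428--452.

\bibitem[W]{W} W. C. Waterhouse, \emph{Principal homogeneous spaces and
group scheme extensions}, Trans. Amer. Math. Soc. 153 (1971), 181--189.

\end{thebibliography}

\end{document}
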